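\documentclass[prb,reprint,amssymb,aps]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Universal control of a whispering gallery doublet with one magnetic field: Exact multiphoton gates and a sharp speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Paramagnetic ions allow an axial magnetic field to tune a Whispering Gallery (WG) mode doublet through an avoided crossing, a process so far described by two linear oscillators. We prove that the same ions and the same field give complete number-conserving quantum control of the doublet. In the lossless rotating-wave model, switching the field between any two fixed values realises every photon-number-conserving unitary exactly, up to any photon cutoff, and returns the ions to their initial state. For independent ions of arbitrary number, spin, coupling and level structure, this is possible if and only if their linear response mixes the two normal modes. The criterion also holds for arbitrary secular spin-spin interactions unless an explicit coupling tensor is isotropic. We then determine the time needed for a nonlinear gate. For a large uniform ensemble of $N$ spins $s$, with collective coupling $G$ much greater than the doublet splitting, a two-photon phase $\varphi\le\pi$ takes asymptotically at least $16sN\varphi/(3\sqrt3\,G)$, whatever the field waveform. A sequence of three pulses attains this limit.
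\end{abstract}

\maketitle

\section{From Tuning a Doublet to Controlling Its Photons}

Processing quantum information with cavity photons requires both a way to mix modes and a nonlinearity. Matter coupled to the field, as in the Jaynes-Cummings and Tavis-Cummings models\cite{JC,TC}, can supply both. Most control schemes assume, however, that each emitter can be driven separately or that all emitters are identical. Impurities in a crystal meet neither assumption. They occupy random positions, have scattered frequencies, and respond together to an applied field.

Goryachev, Farr, Creedon and Tobar\cite{source} used such impurities to sweep a WG doublet of a sapphire resonator through an avoided crossing. They described the crystal by macroscopic tensors and obtained a linear two-mode Hamiltonian. They noted that linearity prevents direct use of the doublet as a qubit, and suggested the controlling spins as one possible source of nonlinearity. This leaves open which operations the field can produce and how long they take.

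Control of oscillators through atoms has since been studied in some depth. Universality is known for one or several modes when the atoms can be driven transversely\cite{yuan,mischuck,hofmann}, and for coupled cavities with individually controlled atoms and tunable hopping\cite{heinze}. Transverse drives also change the excitation number, which an axial field cannot do. The closest results for an axial field are those of Keyl, Zeier and Schulte-Herbr\"uggen\cite{keyl} and of Deliyannis and Marvian\cite{DM}. The latter authors determined the full group of operations for identical qubits coupled equally to a single mode. Their analysis relies on permutation symmetry, which a disordered ensemble lacks. It is also known that linear optics and a Kerr interaction are universal at fixed photon number when both are supplied as separate controls\cite{giorda,OZ,heib}.

The question of speed is older. Franson\cite{franson} proposed cooperatively enhanced photon gates in an atomic ensemble, a proposal contested by Opatrn\'y and Kurizki\cite{OK} and by Fleischhauer\cite{fleischhauer}. At fixed detuning, the saturation nonlinearity of polaritons is well understood\cite{CC,song}, and the associated blockade weakens as emitters are added\cite{trivedi}. We know of no sharp bound that covers arbitrary time-dependent detuning.

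Here we give a necessary and sufficient condition for universal control of the doublet by one axial field, with all couplings permanently on and no symmetry or genericity assumed of the independent ions. The condition involves only linear spectroscopy. For a uniform ensemble we also find the asymptotically shortest nonlinear gate, including its numerical constant. The work is theoretical. Section~\ref{results} states both results and Sec.~\ref{theory} proves them.

\section{Controlling Multiphoton States with One Field}
\label{results}

The model has three ingredients. The first is a split doublet, with normal modes $a_1,a_2$ and frequencies $\omega_1\ne\omega_2$ in the absence of the ions. We write $2\beta=|\omega_1-\omega_2|$ for the splitting, called $2g$ in Ref.~\onlinecite{source}, and set $\hbar=1$.

The second is a finite set of $N$ ions. Ion $j$ has spin $s_j$ and levels $\ket{m}$, $m=0,\dots,2s_j$, with $Z_j\ket{m}=m\ket{m}$ and
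\begin{equation}
\sigma_j^+\ket{m}=\sqrt{(m+1)\Big(1-\frac{m}{2s_j}\Big)}\,\ket{m+1}.
\end{equation}
Thus $[\sigma_j^-,\sigma_j^+]=1-Z_j/s_j$. An isolated spin resonance transition corresponds to $s_j=\frac12$. The ions start in the state $\ket{0}$ in which every $m$ is zero.

The third is the axial field, which produces a Zeeman shift $u(t)$. In the rotating-wave approximation,
\begin{align}
H(u)&=H_0+E+E^\dagger+uZ,\qquad Z=\sum_jZ_j,\label{H}\\
H_0&=\omega_1a_1^\dagger a_1+\omega_2a_2^\dagger a_2+H_s,\\
E&=\sum_jf_j\sigma_j^+,\qquad f_j=g_{j1}a_1+g_{j2}a_2 .
\end{align}
The complex $N\times2$ coupling matrix $g$ is arbitrary. The ion Hamiltonian $H_s$ commutes with $Z$, and its zero is chosen so that $H_s\ket{0}=0$.

Let $\Pi_\lambda$ be the spectral projectors of $H_s$ on the span of the states $\ket{j}=\sigma_j^+\ket{0}$, with $\Pi_\lambda=0$ when $\lambda$ is not an eigenvalue. Put $\Gamma(\lambda)=g^\dagger\Pi_\lambda g$. The usual elimination of the ions from the one-excitation problem\cite{wesenberg} gives the frequency matrix seen by a weak probe at frequency $\omega$,
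\begin{equation}
\label{heff}
h_{\rm eff}=\begin{pmatrix}\omega_1&0\\0&\omega_2\end{pmatrix}
+\sum_\lambda\frac{\Gamma(\lambda)}{\omega-u-\lambda}.
\end{equation}
This is the microscopic counterpart of the two-mode Hamiltonian of Ref.~\onlinecite{source}. We say that the ions \emph{mix} the doublet if
\begin{equation}
\label{mix}
\Gamma_{12}(\lambda)\neq0\quad\text{for at least one }\lambda .
\end{equation}
Otherwise $h_{\rm eff}$ is diagonal at every field. Within the model, an avoided crossing in which the two modes exchange character is therefore a certificate of Eq.~(\ref{mix}).

We consider ensembles of either of the following kinds.
\begin{itemize}
\item[(a)] The ions are independent: $H_s$ is a sum of arbitrary functions of the individual $Z_j$. This allows any inhomogeneous broadening and any axial zero-field splitting.
\item[(b)] $H_s$ is any operator of the type allowed above, and the tensor $\sum_j\mathbf v_j\mathbf v_j^{T}/s_j$ is not a multiple of the identity. Here $\mathbf v_j=g_j\bm\tau g_j^\dagger$ is the Stokes vector of the $j$th row $g_j$ of $g$, and $\bm\tau$ denotes the Pauli matrices.
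\end{itemize}

\emph{Universality.} Fix a photon cutoff $n_*\ge2$ and any two field values $u_-\neq u_+$. Let $U$ be any unitary on the doublet states with at most $n_*$ photons that conserves photon number, with its global phase chosen to fix the vacuum. If Eq.~(\ref{mix}) holds, a finite sequence of switches between $u_-$ and $u_+$ produces exactly
\begin{equation}
\label{gate}
\ket{\psi}\otimes\ket{0}\longmapsto\big(U\ket{\psi}\big)\otimes\ket{0}
\end{equation}
for all such states $\ket\psi$. The total duration can be taken to be the same for every $U$. If Eq.~(\ref{mix}) fails, no waveform can transfer any amplitude between the one-photon states of $a_1$ and $a_2$.

Since $H(u)$ conserves the total number of excitations, no larger set of photon gates of the form (\ref{gate}) is possible. The set includes all beam splitters, all self-Kerr and cross-Kerr gates, and an independent phase for each photon number.

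To state the speed limit, take identical ions of spin $s$ with equally spaced levels, coupled with equal strength to one superposition $a$ of the two modes. An example is a ring of ions placed where a travelling wave is circularly polarised, so that the coupling is chiral\cite{junge}. Coupling phases can be absorbed in the $\sigma_j^+$. The ions then act as one spin $\mathbf S$ of length $\mathcal N/2$, where $\mathcal N=2sN\ge2$. In the frame rotating at the centre of the doublet,
\begin{equation}
\label{uniform}
H(u)=\hat h+\frac{G}{\sqrt{\mathcal N}}\big(aS^++a^\dagger S^-\big)+uZ .
\end{equation}
Here $u$ is measured from resonance, and $\hat h$ is the linear doublet Hamiltonian, with one-photon eigenvalues $\pm\beta$.

Identify the lowest three levels of $\mathbf S$ with the number states of an oscillator $b$. Up to two excitations, Eq.~(\ref{uniform}) is exactly $H_{\rm lin}+V$, where
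\begin{align}
H_{\rm lin}&=\hat h+G(ab^\dagger+a^\dagger b)+u\,b^\dagger b,\\
V&=-\sqrt2\,\eta\big(\ket{ab}\bra{bb}+\ket{bb}\bra{ab}\big),\label{V}\\
\eta&=G\big(1-\sqrt{1-1/\mathcal N}\big)\simeq G/(2\mathcal N).
\end{align}
The normalised kets list the modes occupied by the two quanta. Let $U(T)$ and $U_{\rm lin}(T)$ be the two-excitation propagators of $H$ and $H_{\rm lin}$. The second is fixed by the one-excitation evolution, so $W=U_{\rm lin}^\dagger U$ is the nonlinear part of the operation. Write $\Phi(W)\in[0,\pi]$ for the largest modulus of its eigenphases. A self-Kerr or cross-Kerr gate with two-photon phase $\varphi\in(0,\pi]$, combined with any linear optics, has $\Phi\ge\varphi$.

\emph{Speed limit.} Every integrable waveform of duration $T$, however large or rapidly varying, obeys
\begin{equation}
\label{limit}
\Phi(W)\le\eta T\left(\frac{3\sqrt3}{4}+\frac{\beta}{2G}+\sqrt{\frac{\pi\eta}{2G}}\right)+\frac{\eta}{8G}.
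\end{equation}
Conversely, apply the fields $-u_0,+u_0,-u_0$ for times $t_0,t_1,t_0$, where
\begin{equation}
\label{pulses}
u_0=\frac{2G}{\sqrt3},\qquad t_0=\frac{\sqrt3\,\pi}{4G},\qquad t_1=\frac{4\varphi}{3\sqrt3\,\eta}.
\end{equation}
On all doublet states with at most two photons, this realises $\exp(i\varphi\,a^{\dagger2}a^2/2)$, up to linear phase shifts, with norm error $O(\beta/G+1/\mathcal N)$. Consequently, for fixed $\varphi$, as $\mathcal N\to\infty$ and $\beta/G\to0$, the shortest time for a gate with vanishing error is
\begin{equation}
\label{Tmin}
T_{\min}=\frac{8\varphi}{3\sqrt3}\,\frac{\mathcal N}{G}\,\big[1+o(1)\big].
\end{equation}
The optimal sequence stores the photons in a polariton that is three quarters spin and one quarter light, and then holds the field constant.

\section{Theoretical Description}
\label{theory}

\emph{The algebra acting on the photons.}
We work in the finite-dimensional invariant space with at most $n_*$ excitations. Its subspace $P=\ker Z$ consists of the states with unexcited ions. It splits into sectors $P_n$ of definite photon number $\hat n=a_1^\dagger a_1+a_2^\dagger a_2$.

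Let $\mathfrak g$ be the complex Lie algebra generated by $H(u_-)$ and $H(u_+)$, and let $\mathfrak s=[\mathfrak g,\mathfrak g]$. Define
\begin{equation}
\mathfrak l=\big\{X|_P:\ X\in\mathfrak s,\ [X,Z]=0\big\}.
\end{equation}
This is a Lie algebra closed under adjoints. Assuming Eq.~(\ref{mix}), we first show that it contains every number-conserving operator on $P$ that annihilates the vacuum.

We repeatedly use the following fact. If $A$ is Hermitian, the components of an operator $Y$ in the eigenspaces of $\mathrm{ad}_A=[A,\cdot\,]$ are polynomials in $\mathrm{ad}_A$ applied to $Y$, by Lagrange interpolation.

The difference of the generators gives $Z\in\mathfrak g$. Since $[Z,H]=E-E^\dagger$ and $[Z,[Z,H]]=E+E^\dagger$, we have $E,E^\dagger\in\mathfrak s$ and $H_0\in\mathfrak g$. Hence $\mathfrak s$ contains each frequency component $E_\nu$ of $E$, defined by $[H_0,E_\nu]=\nu E_\nu$.

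If $X,Y\in\mathfrak s$ raise $Z$ by one, their adjoints annihilate $P$. It follows that $\mathfrak l$ contains
\begin{align}
[X^\dagger,Y]\big|_P&=X^\dagger Y\big|_P,\label{two}\\
[X^\dagger,[X,[X^\dagger,X]]]\big|_P&=\big(2(X^\dagger X)^2-X^{\dagger2}X^2\big)\big|_P.\label{four}
\end{align}

\emph{Linear optics.}
Write $g^{(k)}$ for the $k$th column of $g$, regarded as a one-excitation state of the ions. Then
\begin{equation}
E_\nu\big(\ket\psi\otimes\ket0\big)=\sum_ka_k\ket\psi\otimes\Pi_{\nu+\omega_k}g^{(k)}.
\end{equation}
Take $X=E_{\lambda-\omega_1}$ and $Y=E_{\lambda-\omega_2}$ in Eq.~(\ref{two}). A term $a_k^\dagger a_l$ survives only if $\omega_k-\omega_l=\omega_1-\omega_2$, that is, only for $(k,l)=(1,2)$. The result is $\Gamma_{12}(\lambda)a_1^\dagger a_2$. By Eq.~(\ref{mix}), $\mathfrak l$ contains the Schwinger operators
\begin{equation}
J_+=a_1^\dagger a_2,\quad J_-=J_+^\dagger,\quad J_z=\tfrac12[J_+,J_-].
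\end{equation}
Thus $\mathfrak l$ is invariant under the SU(2) rotations of the doublet. In particular, it contains the part of each tensor rank of any of its elements.

\emph{A Kerr term.}
Let $X=a_1R_1+a_2R_2$ lie in $\mathfrak s$, where each $R_k$ is a sum of single-ion operators that raise $Z$ by one. For $z\in\mathbb C^2$ put $R(z)=z_1R_1+z_2R_2$. Let $\xi_j(z)$ and $\zeta_j(z)$ be its matrix elements for the steps $0\to1$ and $1\to2$ of ion $j$, with $\zeta_j=0$ if $s_j=\frac12$.

After normal ordering, Eq.~(\ref{four}) is the sum of a quadratic and a quartic operator. Replacing $a_k$ by $z_k$ in the quartic part gives
\begin{align}
D(z)&=2\big\|R(z)\ket0\big\|^4-\big\|R(z)^2\ket0\big\|^2\nonumber\\
&=\sum_j|\xi_j|^2\big(2|\xi_j|^2-|\zeta_j|^2\big),\label{D}
\end{align}
because the terms $4|\xi_i\xi_j|^2$ with $i<j$ cancel. Number-conserving quadratic operators have tensor rank at most one. The normally ordered quartic ones form one multiplet each of ranks zero, one and two, and the last of these contains
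\begin{equation}
Q=J_z^2-\tfrac13\mathbf J^2 .
\end{equation}
That multiplet is irreducible. Hence $Q\in\mathfrak l$ as soon as $D$ has a nonzero rank-two part for some $X$.

In case (a), take any $X=E_\nu$ that does not vanish on $P$. It retains, in the term of $E$ containing $a_k$, just those ionic steps whose energy is $\nu+\omega_k$, so it has the required form. Since $\omega_1\ne\omega_2$, each step is paired with at most one mode. Thus $\xi_j$ is zero or $g_{jk}z_k$ for one $k$, and $\zeta_j$ is zero or $\sqrt{2-1/s_j}\,g_{jl}z_l$ for one $l$. Therefore
\begin{equation}
D=\alpha_1|z_1|^4+\alpha_2|z_2|^4-\alpha_{12}|z_1z_2|^2
\end{equation}
with nonnegative coefficients. An ion with $\xi_j=g_{jk}z_k$ contributes at least $|g_{jk}|^4/s_j$ to $\alpha_k$, so $\alpha_1+\alpha_2>0$. Writing the two occupation numbers as $\hat n/2\pm J_z$, we find the rank-two part
\begin{equation}
(\alpha_1+\alpha_2+\alpha_{12})\,Q\ne0 .
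\end{equation}
All contributions have the same sign, so no coincidence of couplings or frequencies can cancel them.

In case (b), take $X=E$. Then $D=\sum_j|g_jz|^4/s_j$, where
\begin{equation}
|g_jz|^2=\tfrac12\big(|\mathbf v_j|\,z^\dagger z+\mathbf v_j\cdot z^\dagger\bm\tau z\big).
\end{equation}
The rank-two part of $D$ is given by the traceless part of $\sum_j\mathbf v_j\mathbf v_j^T/s_j$, which is nonzero by assumption. So $Q\in\mathfrak l$ in both cases.

\emph{Separating photon numbers.}
This step adapts the familiar argument for a spin with a quadratic Hamiltonian\cite{giorda,OZ} to all sectors at once. Let $\ket{n,m}\in P_n$ have $J_z=m$. Since $[Q,J_+]=J_+(2J_z+1)$, the eigencomponents of $J_+$ under $\mathrm{ad}_Q$ are
\begin{equation}
Y_m=\sum_nc_{nm}\ket{n,m+1}\bra{n,m}\in\mathfrak l .
\end{equation}
Here $c_{nm}^2=\frac n2(\frac n2+1)-m(m+1)>0$, and the sum runs over the sectors containing both states. Commutation with $[Y_m,Y_m^\dagger]$ multiplies the $n$th term by $2c_{nm}^2$. These numbers are distinct, so each $\ket{n,m+1}\bra{n,m}$ lies in $\mathfrak l$. With their adjoints, they generate every traceless operator on each $P_n$ separately.

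\emph{Phases between photon numbers.}
The remaining operators come from
\begin{equation}
K=[E^\dagger,E]=\sum_jf_j^\dagger f_j\Big(1-\frac{Z_j}{s_j}\Big)-\sum_{i,j}(gg^\dagger)_{ij}\sigma_i^+\sigma_j^- .
\end{equation}
For $X$ raising $Z$ by one, define photon operators $X_j$ by $X(\ket\psi\otimes\ket0)=\sum_jX_j\ket\psi\otimes\ket j$. With $B=\sum_if_i^\dagger f_i$,
\begin{equation}
[K,X]_j=[B,X_j]-\frac{f_j^\dagger f_j}{s_j}X_j-\sum_i(gg^\dagger)_{ji}X_i .
\end{equation}
Only the middle term raises the degree of a polynomial in the photon operators. Start from $E_j=f_j$, iterate $r$ times and apply Eq.~(\ref{two}). This shows that $\mathfrak l$ contains
\begin{equation}
\label{tower}
E^\dagger\,\mathrm{ad}_K^{\,r}(E)\big|_P=(-1)^r\sum_j\frac{f_j^{\dagger\,r+1}f_j^{\,r+1}}{s_j^{\,r}}+\cdots
\end{equation}
for every $r\ge0$. The omitted terms conserve photon number, have lower degree and annihilate the vacuum.

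Now average over SU(2), which preserves $\mathfrak l$. By Schur's lemma, a normally ordered monomial with $p$ creation and $p$ annihilation operators averages to a multiple of $\hat n(\hat n-1)\cdots(\hat n-p+1)$. For $f_j^{\dagger p}f_j^{\,p}$ the multiple is $\|g_j\|^{2p}/(p+1)$. The leading terms of Eq.~(\ref{tower}) share one sign, so its average is a polynomial in $\hat n$ of degree exactly $r+1$ that vanishes at zero. For $r=0,\dots,n_*-1$, these polynomials span the projectors onto $P_1,\dots,P_{n_*}$. This proves the claim about $\mathfrak l$.

\emph{Exact realisation with two field values.}
The fixed couplings cannot be run backwards in time, so we must still show that positive switching times suffice. We use standard tools of geometric control\cite{krener,JS}.

The real Lie algebra generated by $-iH(u_\pm)$ consists of anti-Hermitian matrices. It is therefore the direct sum of its centre and a semisimple algebra $\mathfrak k$, whose connected group $\mathcal K$ is compact. The algebra $\mathfrak k$ is the set of anti-Hermitian elements of $\mathfrak s$. Write $-iH(u_\pm)=C_\pm+A_\pm$, with $C_\pm$ central and $A_\pm\in\mathfrak k$. The $A_\pm$ generate $\mathfrak k$. A sequence that spends total times $t_\pm$ at $u_\pm$ has the propagator $e^{t_-C_-+t_+C_+}k$ with $k\in\mathcal K$.

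Follow the point $(t_-,t_+,k)$ in $\mathbb R^2\times\mathcal K$. It moves along the right-invariant vector fields $(1,0,A_-)$ and $(0,1,A_+)$. Their repeated commutators span $(0,0,\mathfrak k)$, because $[\mathfrak k,\mathfrak k]=\mathfrak k$. Krener's theorem\cite{krener} states that if a family of vector fields and their commutators span every tangent space, then the set reached by finitely many forward flows has nonempty interior. Hence, for some fixed $(t_-,t_+)$, the reachable values of $k$ include a set $k_0\mathcal V$. Here $\mathcal V$ is a ball about the identity in a bi-invariant metric.

Concatenating $p$ such sequences reaches $(k_0\mathcal V)^p=k_0^p\mathcal V^p$. For large enough $p$ this is all of $\mathcal K$, since $\mathcal K$ is compact and connected. Every $e^Ck$ with $k\in\mathcal K$ is thus reached in the same time, where $C=p(t_-C_-+t_+C_+)$.

The operator $C$ commutes with $Z$, conserves the excitation number and annihilates the vacuum. For a target $U$ we can therefore write $e^{-C}|_P\,U=e^Y$, with $Y\in\mathfrak l$ anti-Hermitian. Choose $X\in\mathfrak s$ that commutes with $Z$ and restricts to $Y$. Then $k=\exp[(X-X^\dagger)/2]$ lies in $\mathcal K$, and $e^Ck$ performs Eq.~(\ref{gate}).

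For the converse, suppose that every $\Gamma_{12}(\lambda)$ vanishes. For each $l=1,2$, consider the span of the one-photon state of $a_l$ and all the vectors $\Pi_\lambda g^{(l)}$. These two spaces are orthogonal, and each is invariant under every $H(u)$. No amplitude passes between them, which completes the proof of the universality statement.

\emph{Two extensions for independent ions.}
The ions may have different nonzero Zeeman slopes $\gamma_j$, so that the field couples to $Z'=\sum_j\gamma_jZ_j$. Each elementary transition in $E$ then has a pair of eigenvalues $(\nu,\gamma_j)$ under $\mathrm{ad}_{H_0}$ and $\mathrm{ad}_{Z'}$. Assume that no two such pairs are exact negatives, which is automatic if all slopes have one sign.

The zero component of $H(0)$ under $\mathrm{ad}_{Z'}$ is $H_0$, so $H_0\in\mathfrak g$. The joint eigencomponents of $E+E^\dagger$ lie in $\mathfrak s$, and by assumption each is purely raising or purely lowering. Thus $E_\nu\in\mathfrak s$ as before. Conjugation by $e^{i\theta Z}$ preserves the algebra and changes $-iH(u_\pm)$ only by elements of $\mathfrak k$, so it fixes $C_\pm$. The rest of the proof is unchanged.

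Universality also extends to $M$ modes, such as several doublets. Suppose that the differences $\omega_k-\omega_l$, $k\ne l$, are all distinct, and that the pairs with $\Gamma_{kl}\not\equiv0$ form a connected graph. Equation~(\ref{two}) gives $a_k^\dagger a_l$ on each edge, and commutators give all SU($M$) rotations. Equation~(\ref{D}) gives $Q$ for one pair of modes, since terms involving other modes have rank at most one for that pair. Rotations carry $Q$ to every pair.

We then obtain $\ket{p+1,q-1}\bra{p,q}$ on modes $1,2$, multiplied by the identity on the others. Commute it with $\ket{p+1,r}\bra{p+1,r}-\ket{p,r+1}\bra{p,r+1}$ on modes $1,3$. The part with occupation $n_3$ is multiplied by $\delta_{n_3,r}+\delta_{n_3,r+1}$, and as $r$ varies these factors distinguish all values of $n_3$. Repeating for each spectator mode isolates every single-photon hop between number states. These hops generate all traceless operators on each $P_n$. The phases, now averaged over SU($M$), and the exact realisation follow as above.

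\emph{An inequality for the speed limit.}
We turn to the uniform ensemble. The elementary estimate $\Phi\le\|V\|T=\sqrt2\,\eta T$ is not sharp, because the linear motion cannot hold a state where $|\langle V\rangle|$ is largest. To quantify this we need the following fact. For complex $x,y,w$ with $|x|^2+|y|^2+|w|^2\le1$, define
\begin{equation}
F=\operatorname{Re}\,\bar y\Big[w\big(4-|y|^2+2|x|^2\big)+x\big(2|w|^2-|y|^2\big)\Big].
\end{equation}
Then
\begin{equation}
\label{key}
|F|\le\frac{3\sqrt6}{4}.
\end{equation}

At fixed moduli, $|F|$ is largest for real variables with suitable signs. For these, $F=y\,[4w+(x+w)(2xw-y^2)]$. First take a unit vector and put $p=x+w$, $q=w-x$, $v=\sqrt2\,y$. Then $p^2+q^2+v^2=2$ and $2xw-y^2=p^2-1$, so
\begin{equation}
\sqrt2\,F=v\,(p+p^3+2q).
\end{equation}
To bound the modulus we may take $p,q,v\ge0$. Let $\rho=\sqrt{2-p^2}$. Using $(1+p)^2\ge4p$ and $(1+\rho)^2<8$,
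\begin{equation}
2(1-\rho)^2=\frac{2(1-p)^2(1+p)^2}{(1+\rho)^2}\ge p(1-p)^2 .
\end{equation}
Expanding the outer expressions gives $p+p^3+4\rho\le6$. The Cauchy-Schwarz inequality gives $2q+2\sqrt3\,v\le4\rho$. Together they yield
\begin{equation}
\sqrt2\,F\le v\big(6-2\sqrt3\,v\big)\le\frac{3\sqrt3}{2},
\end{equation}
which is Eq.~(\ref{key}) for unit vectors.

Scaling a unit vector by $\sqrt\mu$, with $0\le\mu\le1$, replaces $F$ by $4\mu(1-\mu)yw+\mu^2F$. Its modulus is at most $2\mu(1-\mu)+3\sqrt6\,\mu^2/4$. This function increases on $[0,1]$, so Eq.~(\ref{key}) holds in general.

\emph{Proof of the speed limit.}
We bound a time average by adding a total derivative, a general method discussed in Ref.~\onlinecite{TGD}. Let a normalised two-excitation state evolve under $H_{\rm lin}$. Its amplitudes $x,y,w$ on $\ket{aa},\ket{ab},\ket{bb}$ obey
\begin{align}
i\dot x&=\sqrt2\,Gy+\cdots,\nonumber\\
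i\dot y&=\sqrt2\,G(x+w)+uy+\cdots,\\
i\dot w&=\sqrt2\,Gy+2uw+\cdots.\nonumber
\end{align}
The omitted terms come from $\hat h$ and form a vector of norm at most $2\beta$. Introduce
\begin{equation}
\Lambda=\operatorname{Im}\big(xw\bar y^2\big).
\end{equation}
It satisfies $|\Lambda|\le\frac12|y|^2(|x|^2+|w|^2)\le\frac18$. The squared norm of its gradient is at most
\begin{equation}
|y|^4\big(|x|^2+|w|^2\big)+4|xyw|^2\le|y|^2\big(|x|^2+|w|^2\big)\le\tfrac14 .
\end{equation}
Hence $\hat h$ contributes to $\dot\Lambda$ a term $e(t)$ with $|e|\le\beta$. The field $u$ drops out of $\dot\Lambda$, since it rotates $w$ and $\bar y^2$ oppositely. Differentiating gives
\begin{equation}
4\sqrt2\,G\operatorname{Re}(\bar yw)+\dot\Lambda=\sqrt2\,GF+e .
\end{equation}
By Eq.~(\ref{V}), $\langle V\rangle=-2\sqrt2\,\eta\operatorname{Re}(\bar yw)$. Equation~(\ref{key}) therefore implies
\begin{equation}
\Big|\langle V\rangle-\frac{\eta}{2G}\dot\Lambda\Big|\le\chi,\qquad
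\chi=\eta\Big(\frac{3\sqrt3}{4}+\frac{\beta}{2G}\Big).
\end{equation}
This holds for every initial state. The operator $V_I=U_{\rm lin}^\dagger VU_{\rm lin}$ is Hermitian, so on any interval of length $\Delta$,
\begin{equation}
\label{avg}
\Big\|\int V_I\,dt\Big\|\le\chi\Delta+\frac{\eta}{8G}.
\end{equation}

It remains to pass from Eq.~(\ref{avg}) to $W$, which obeys $i\dot W=V_IW$. For a unitary $A$, the number $\Phi(A)$ is the largest angle $\arccos\operatorname{Re}\braket{\psi|A|\psi}$ through which it moves a unit vector. Hence $\Phi(AA')\le\Phi(A)+\Phi(A')$ and $\Phi(A)\le\frac\pi2\|A-1\|$.

On an interval of length $\Delta$, both the propagator of $V_I$ and $\exp(-i\int V_I\,dt)$ differ from $1-i\int V_I\,dt$ by at most $\frac12(\|V\|\Delta)^2=\eta^2\Delta^2$. The interval thus contributes at most $\chi\Delta+\eta/(8G)+\pi\eta^2\Delta^2$ to $\Phi$. Dividing $[0,T]$ into $L$ equal intervals gives
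\begin{equation}
\Phi(W)\le\chi T+\frac{L\eta}{8G}+\frac{\pi\eta^2T^2}{L}.
\end{equation}
The choice $L=\lceil T\sqrt{8\pi\eta G}\,\rceil$ yields Eq.~(\ref{limit}).

The bound also applies to imperfect gates. Suppose that a gate with nonlinear phase $\varphi$ is realised with norm error $\epsilon$ on one- and two-photon inputs. On $P_2$, the error in $U_{\rm lin}$ is then at most $2\epsilon$. Some unit vector therefore obeys $\|W\psi-e^{i\varphi}\psi\|\le3\epsilon$, which gives $\Phi(W)\ge\varphi-3\pi\epsilon/2$. With Eq.~(\ref{limit}), this proves the lower bound in Eq.~(\ref{Tmin}).

\emph{Attaining the limit.}
Let $c$ be the doublet mode orthogonal to $a$. At $u=u_0$ and $\beta=0$, the eigenmodes of $H_{\rm lin}$ are
\begin{equation}
d=\frac{a+\sqrt3\,b}{2},\qquad c,\qquad d'=\frac{\sqrt3\,a-b}{2},
\end{equation}
with frequencies $3,0,-1$ in units of $G/\sqrt3$. The two-excitation energies are $6,3,2,0,-1,-2$ in the same units, and are all distinct. Restoring a small $\beta$ changes the eigenvectors by $O(\beta/G)$ and leaves gaps of order $G$.

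Nondegenerate perturbation theory now applies. Adding $V$ changes each eigenvector by $O(\eta/G)$ and each eigenvalue by $\langle V\rangle+O(\eta^2/G)$. The state $\ket{dd}$ has $y=\sqrt6/4$ and $w=3/4$, so $\langle V\rangle=-3\sqrt3\,\eta/4$. In $\ket{dc}$ and $\ket{cc}$, $\langle V\rangle=0$. Nonzero $\beta$ corrects these values by $O(\eta\beta/G)$. Relative to the exact linear evolution, a hold of length $t_1$ thus gives these three states the phases $\varphi,0,0$, with error $O(\beta/G+\eta/G)$.

At $u=-u_0$ and $\beta=0$, the one-excitation matrix on $(a,b)$ is
\begin{equation}
\frac{G}{\sqrt3}\,(2\Theta-1),\qquad
\Theta=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix}.
\end{equation}
Since $\Theta^2=1$, evolution for the time $t_0$ applies $\Theta$ up to a phase, and so exchanges $a$ and $d$. During this time $\hat h$ and $V$ cause an error $O(\beta/G+\eta/G)$. The first pulse therefore loads the polariton, the second accumulates the nonlinear phase, and the third returns the excitations to the cavity. The total time $t_1+2t_0$ agrees with Eq.~(\ref{Tmin}), which completes the proof.

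\section*{Conclusion}

The magnetic tuning of a WG doublet reported in Ref.~\onlinecite{source} extends, within the microscopic model, to exact control of all its multiphoton states at fixed photon-number distribution. No junction, transverse drive or measurement is required. For independent ions the only obstruction is visible in the linear response: the ions must mix the two normal modes. Once they do, their saturation supplies a nonlinearity that disorder cannot cancel. Unlike earlier results for an axial field\cite{keyl,DM}, this covers several modes and ensembles without permutation symmetry.

The speed limit shows why a macroscopic sample can nevertheless appear linear. For $N$ two-level ions with individual coupling $g_0$, a phase of $\pi$ takes about $4.84\sqrt N/g_0$, so adding identical ions slows the gate under every waveform. At the linewidth of $1206$~Hz measured in Ref.~\onlinecite{source}, completing it within one photon lifetime would need $g_0/(2\pi\sqrt N)\gtrsim5.8$~kHz. Practical gates therefore call for a few strongly coupled emitters, and are not predicted for the bulk sapphire of that experiment.

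Our results assume the rotating-wave approximation, negligible loss, known parameters and a pure initial state of the ions. The universality proof does not estimate the duration for a general disordered ensemble, and the sharp limit is established only for the uniform one. We also leave open whether the anisotropy assumption in case (b) can be removed.

\end{document}
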